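\documentclass[11pt]{article}
\usepackage{geometry,amsthm,amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exs}[Thm]{Examples}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
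\DeclareMathOperator{\dv}{div}

\title{Polynomial overrings of $\Z[X_1,\dots,X_n]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the polynomial closure of an arbitrary set of $p$-adic integral points, or of valuations, in any number of variables. It consists of the limits of centres of multivalued discs whose boundary values approach the set, up to a vanishing proportion of exceptions. This non-archimedean analogue of Poletsky's theorem classifies the rings of integer-valued polynomials between $\Z[X_1,\dots,X_n]$ and $\Q[X_1,\dots,X_n]$, a class which contains every completely integrally closed intermediate ring. An example in two variables shows that the exceptions cannot be avoided.
\end{abstract}

\noindent{\small\textbf{MSC Classification codes}: 13F20, 13A18, 13H15, 14G22, 32E20}

\section*{Introduction}

Chabert and Peruginelli \cite{CP} proved that the rings between $\Int(\Z)$ and $\Q[X]$ are classified by the choice, for each prime $p$, of a closed subset of $\Z_p$. The central question in such a classification is to decide when a valuation ring contains an intersection of other ones, that is, to compute a polynomial closure. In one variable much more is now known. Loper and Tartarone \cite{LT} treated the integrally closed rings between $\Z[X]$ and $\Q[X]$, Chabert \cite{Ch} described the polynomial closure in a valued field by means of balls, and Chang and Peruginelli \cite{ChP} recently classified the Krull domains between $\Z[X]$ and $\Q[X]$ by unions of balls of $\mathbb C_p$.

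In several variables polynomials no longer split into linear factors, and balls no longer account for the relations between valuations. We solve the problem here for any number $n$ of variables. Balls are replaced by \emph{multivalued discs}, which are $n$-tuples of commuting matrices of power series in one variable. A valuation belongs to the polynomial closure of a compact set $K$ if and only if it is approximated by centres of such discs having almost all their boundary values near $K$ (Theorem~\ref{main}). The word `almost' cannot be removed (Theorem~\ref{example}). We deduce a classification of the rings of integer-valued polynomials in $n$ variables, with no Pr\"ufer or Noetherian hypothesis (Theorem~\ref{global}).

The statement is modelled on the description of polynomial hulls in $\mathbb C^n$ by Poletsky \cite{Po} and Bu--Schachermayer \cite{BS}, and the example plays the role of Stolzenberg's \cite{St}. On Berkovich spaces, Gubler and Rabinoff \cite{GR} study functions which are subharmonic along curves, and Wu \cite{Wu} proves a local maximum principle for polynomial hulls. Ben Yaacov and Hrushovski \cite{BH} approximate global product formulas by curves. We know of no earlier description of non-archimedean hulls by curves, and we do not use these works. Our proof adapts to multiplicities the orthogonality estimate of Boucksom, Demailly, P\u aun and Peternell \cite{BDPP}, which Boucksom, Favre and Jonsson \cite{BFJ} brought to non-archimedean geometry. We combine it with a Dirichlet problem on a finite graph.

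\section{Semivaluations and polynomial closure}

We write $X=(X_1,\dots,X_n)$, $n\ge1$. A \emph{polynomial overring} is a ring $R$ with $\Z[X]\subseteq R\subseteq\Q[X]$, and $R_{(p)}$ is its localization at $\Z\setminus p\Z$.

A \emph{semivaluation over $p$} is a map $v:\Q[X]\to\R\cup\{\infty\}$ which extends the $p$-adic valuation $v_p$ and satisfies $v(fg)=v(f)+v(g)$ and $v(f+g)\ge\min(v(f),v(g))$. These are exactly the maps
$$v_\xi:f\mapsto v_p(f(\xi)),$$
where $\xi$ has coordinates in some real-valued extension field of $(\Q,v_p)$.

\medskip
\noindent{\bf Notation}. We consider the sets of semivaluations over $p$
$$\D_p=\{v\mid v(X_i)\ge0\ \ \forall i\}\ \subset\ \B_p=\{v\mid v(X_i)\ge-1\ \ \forall i\}.$$
They are compact Hausdorff spaces for pointwise convergence, namely the Berkovich polydiscs of radii $1$ and $p$. The $v_\xi$ with $\xi\in\overline{\Z}_p^{\,n}$ are dense in $\D_p$ \cite[Prop. 2.1.15]{Be}. For $K\subseteq\D_p$ and a polynomial overring $R$, we put, extending the notation of \cite{CP},
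$$\Int_\Q(K)=\{f\in\Q[X]\mid v(f)\ge0\ \ \forall v\in K\},\qquad Z_p(R)=\{v\in\D_p\mid v(f)\ge0\ \ \forall f\in R\}.$$
The \emph{polynomial closure} of $K$ is $\widehat K=Z_p(\Int_\Q(K))$. It is closed and depends only on the topological closure of $K$. A set $E$ of integral points of $\mathbb C_p^n$, or of any other valued field, is treated by taking $K=\{v_\xi\mid\xi\in E\}$.

\medskip
The next two statements are standard valuation theory. They identify the rings to be classified.

\begin{Lem}\label{sandwich}
If $R$ is an integrally closed polynomial overring, then $p\Int_\Q(Z_p(R))\subseteq R_{(p)}$.
\end{Lem}

\begin{proof}
Let $f\in\Q[X]$ with $pf\notin R_{(p)}$, and let $V\supseteq R_{(p)}$ be a valuation ring of $\Q(X)$ with $pf\notin V$. Then $p$ is not a unit of $V$. Put $\pp=\sqrt{pV}$ and $\qq=\bigcap_jp^jV$. The valuation ring $(V/\qq)_\pp$ has rank one and $\Q[X]\subseteq V_\qq$, so we obtain an element $v\in Z_p(R)$. Since $pf\notin\pp$, we have $v(pf)\le0$, and hence $v(f)<0$.
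\end{proof}

\begin{Prop}\label{class}
For a polynomial overring $R$, the following are equivalent:
\begin{enumerate}
\item[$(i)$] $R=\bigcap_p\Int_\Q(K_p)$ for some subsets $K_p\subseteq\D_p$;
\item[$(ii)$] if $f\in\Q[X]$ and there is an integer $m\ne0$ with $mf^k\in R$ for all $k$, then $f\in R$.
\end{enumerate}
In that case, $R=\bigcap_p\Int_\Q(Z_p(R))$ and $Z_p(R)=\widehat{K_p}$ for every $p$.
\end{Prop}

\begin{proof}
Clearly $(i)$ implies $(ii)$. Assume $(ii)$. If $f$ is integral over $R$, then $R[f]$ is a finite $R$-submodule of $\Q[X]$, so $f\in R$. Thus $R$ is integrally closed. Let $f\in\bigcap_p\Int_\Q(Z_p(R))$, and let $m$ be the product of the primes dividing the denominators of $f$. By Lemma~\ref{sandwich}, $mf^k\in\bigcap_pR_{(p)}=R$ for all $k$, whence $f\in R$.

Finally, under $(i)$, every element of $\Int_\Q(K_p)$ is brought into $R$ by an integer factor prime to $p$. Hence $R_{(p)}=\Int_\Q(K_p)$ and $Z_p(R)=\widehat{K_p}$.
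\end{proof}

We call these rings the \emph{rings of integer-valued polynomials}. By $(ii)$, they include all the completely integrally closed polynomial overrings, in particular the Krull domains. To classify them is to determine $\widehat K$.

\medskip
Section~\ref{discs} introduces multivalued discs and states the description of $\widehat K$. The proof needs an estimate for multiplicities (Section~\ref{mult}) and a construction of discs (Section~\ref{construction}), and it is completed in Section~\ref{proof}. Section~\ref{sharp} contains the example, and Section~\ref{glob} the global classification. Until that last section $p$ is fixed, and we write $\D$ and $\B$.

\section{Multivalued discs}\label{discs}

Let $\mathcal E$ be the completion of the quotient field of $\Z_p[[T]]$ for the valuation $\ord_p(\sum a_jT^j)=\min_jv_p(a_j)$. Recall that $n$ commuting $N\times N$ matrices over a field can be triangularized simultaneously over an algebraic closure. They thus have $N$ joint eigenvalues, each of which is an $n$-tuple.

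\begin{Def}
A (multivalued) \emph{disc} of degree $N$ is an $n$-tuple $M=(M_1,\dots,M_n)$ of commuting $N\times N$ matrices with entries in $p^{-1}\Z_p[[T]]$, such that all the joint eigenvalues of $M(0)$ in $\overline{\Q}_p^{\,n}$ define the same semivaluation $\omega_0$. We call $\omega_0$ the \emph{centre} of $M$. The semivaluations $\omega_1,\dots,\omega_N$ defined by the joint eigenvalues of $M$ in $\overline{\mathcal E}^{\,n}$ are its \emph{boundary values}.
\end{Def}

The factor $p^{-1}$ is a uniform bound, which places all the $\omega_j$ in $\B$. For $f\in\Q[X]$, the constant term of $\det f(M)$ has valuation at least $\ord_p\det f(M)$. In other words,
\begin{equation}\label{jensen}
\omega_0(f)\ \ge\ \frac1N\sum_{j=1}^N\omega_j(f).
\end{equation}

\begin{Exs}\label{exs}
(1) For $\xi\in\overline{\Z}_p^{\,n}$, the multiplications by the $\xi_i$ on $\Z_p[\xi]$ form a constant disc. Its centre and all its boundary values are $v_\xi$.

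(2) For $n=1$ and $\xi\in\Z_p$, the disc $\xi+p^rT$ has centre $v_\xi$, and its boundary value is the Gauss valuation of a ball around $\xi$. Here (\ref{jensen}) is the relation underlying \cite{Ch,ChP}.

(3) The ring $\Z_p[[X_1,X_2]]/(X_1X_2-p^2)$ is free of rank $2$ over $\Z_p[[T]]$, where $T=X_1+X_2-2p$. This gives a disc with centre $(p,p)$, whose boundary values are the two ends of an annulus.
\end{Exs}

\begin{Def}
Let $K\subseteq\D$ be closed. A point $w\in\D$ is a \emph{disc limit} of $K$ if, for all neighbourhoods $U$ of $K$ and $W$ of $w$ in $\B$ and all $\varepsilon>0$, there is a disc, of some degree $N$, with centre in $W$ and with at least $(1-\varepsilon)N$ boundary values in $U$. We say that $K$ is \emph{disc-closed} if it contains its disc limits.
\end{Def}

\begin{Thm}\label{main}
For every closed subset $K$ of $\D$, the polynomial closure $\widehat K$ is the set of disc limits of $K$.
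\end{Thm}

One inclusion is immediate. Let $w$ be a disc limit and let $f\in\Int_\Q(K)$. Suppose that $w(f)<-2a<0$, and choose $b>0$ with $v(f)\ge-b$ on $\B$. Taking $U=\{v(f)>-a\}$ and $W=\{v(f)<-2a\}$, we get from (\ref{jensen}) that $-2a>-a-\varepsilon b$ for all $\varepsilon>0$, which is absurd. The next three sections prove the other inclusion.

\section{Multiplicities of valuation ideals}\label{mult}

\noindent{\bf Notation}. Put $Y_i=pX_i$, $A=\Z[Y_1,\dots,Y_n]$, $\mm=(p,Y_1,\dots,Y_n)$ and $d=n+1$. The completion $\widehat A=\Z_p[[Y]]$ is a regular local ring of dimension $d$. Length is denoted by $\ell$.

\subsection{Functions defined by ideals}

Every $v\in\B$ is non-negative on $A$. An ideal $I$ containing a power of $\mm$ therefore defines a continuous function
$$[I]:\B\to[0,\infty),\qquad [I](v)=\min_{f\in I}v(f),$$
where the minimum may be taken over a set of generators. We have $[IJ]=[I]+[J]$ and $[I+J]=\min([I],[J])$. We set
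$$\mu=[\mm],\qquad\iota=[pA+\mm^2]=\min(1,2\mu).$$
Note that $\mu\le1$ on $\B$ and $\mu=1$ on $\D$.

An \emph{ideal function} is a positive rational multiple of some $[I]$. A \emph{model function} is a difference of two ideal functions. A sequence of model functions is \emph{bounded} if its terms are differences of ideal functions $\le C\mu$, for a single constant $C$. In view of the identity
$$\min(\psi-\gamma,\psi'-\gamma')=\min(\psi+\gamma',\psi'+\gamma)-(\gamma+\gamma'),$$
both model functions and bounded sequences are stable under $\Q$-linear combinations, $\min$ and $\max$. We write $\chi^+=\max(\chi,0)$.

\begin{Lem}\label{cutoff}
Let $K\subseteq\D$ be closed and let $U$ be a neighbourhood of $K$ in $\B$. There is a model function $\rho$ with $0\le\rho\le1$, $\rho=1$ on $K$ and $\rho=0$ outside $U$.
\end{Lem}

\begin{proof}
The topology of $\B$ is generated by the sets $\{v(f)>r\}$ and $\{v(f)<r\}$, with $f\in A$ and $r\in\Q$. Consider the open set $\{\mu>1/2\}=\{2\mu-\iota>0\}$, which contains $\D$. Inside it, the two sets above coincide with $\{\pm([fA+\mm^j]-r\iota)>0\}$ for large $j$. Taking minima, and then maxima over a finite covering of $K$, we find a model function $\chi$ with $K\subseteq\{\chi>0\}\subseteq U$. Then $\rho=\min(\mu,m\chi^+)$ works for large $m$.
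\end{proof}

Given finitely many $\mm$-primary ideals, among which we always include $\mm$, blow up their product in the projective space $\mathbb P^n_{\Z_p}$ with affine coordinates $Y$. By de Jong's theorem \cite[Thm 6.5]{dJ}, the result is dominated by a regular integral projective $\Z_p$-scheme, through a generically finite morphism of some degree $\delta$. The base change $\cX$ of this scheme to $\widehat A$ is called a \emph{model} for the given ideals.

The scheme $\cX$ is regular, and it is projective and surjective over $\widehat A$. Its closed fibre is a divisor, whose components $E_i$ $(i\in\Sigma)$ are projective of dimension $n$ over $\F_p$. Write
$$\dv(p)=\sum_{i\in\Sigma}b_iE_i+H,$$
where $H$ is effective and contains no $E_i$. Each $E_i$ defines a point $v_i=b_i^{-1}\ord_{E_i}$ of $\B$. For $u\in\R^\Sigma$, put $D_u=\sum_ib_iu_iE_i$. A function $\chi$ on $\B$ is also viewed as the vector $(\chi(v_i))_i$. If $I\mathcal O_\cX$ is invertible, it equals $\mathcal O_\cX(-D_{[I]})$, so $-D_{[I]}$ is nef over $\widehat A$.

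Intersection numbers of $d$ divisors, one of which is supported on the closed fibre, are computed as degrees over $\F_p$. By Ramanujam's formula \cite{Ra} and the projection formula, the mixed multiplicity of ideals $I_0,\dots,I_n$ which are invertible on $\cX$ is
\begin{equation}\label{ram}
e(\psi_0,\dots,\psi_n)=\delta^{-1}\,D_{\psi_0}\cdot(-D_{\psi_1})\cdots(-D_{\psi_n}),\qquad\psi_j=[I_j].
\end{equation}
Thus $e$ extends to a symmetric multilinear form on model functions, independent of the model. It is non-decreasing in one argument when the others are ideal functions. Exponents will indicate repeated arguments, so that $e([I]^d)=e(I)$.

\subsection{An orthogonality estimate}

Let $(\fa_k)_{k\ge1}$ be $\mm$-primary ideals with $\fa_j\fa_k\subseteq\fa_{j+k}$. By Cutkosky's theorem for regular local rings \cite{Cu}, the following limits exist and are equal:
\begin{equation}\label{vol}
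\vol(\fa_\bullet)=\lim_k\frac{d!\,\ell(A/\fa_k)}{k^d}=\lim_k\frac{e(\fa_k)}{k^d}.
\end{equation}
The next proposition is a local counterpart of the orthogonality estimates of \cite{BDPP,BFJ}.

\begin{Prop}\label{orth}
Let $F\subseteq\D$, let $\varphi:F\to[1,2]$ be any function, and put
$$\fa_k=\{f\in A\mid v(f)\ge k\varphi(v)\ \ \forall v\in F\},\qquad\psi_k=[\fa_k]/k.$$
Assume that $\fa_k\subseteq\mm^{\lceil\eta k\rceil}$ for some rational $\eta>0$ and all $k$. If $(\chi_k)$ is a bounded sequence of model functions with $\chi_k\le\psi_k-\varphi$ on $F$, then
$$\limsup_k\ e(\chi_k,\psi_k^n)\le0.$$
\end{Prop}

\begin{proof}
Fix $k$ and write $\psi=\psi_k$, so that $\eta\mu\le\psi\le2\mu$. Write $\chi=\chi_k=\gamma'-\gamma$, where $\gamma,\gamma'$ are ideal functions between $\mu$ and $C\mu$, for an integer $C$ independent of $k$. Let $t\in(0,1)$ be rational with $\tau=1-tC/\eta>0$. Choose an integer $m$ and $\mm$-primary ideals $I,J,L$ with
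$$[I]=m(\psi+t\gamma),\qquad[L]=mt\gamma',\qquad[J]=m\tau\psi.$$
Since $\psi\ge\varphi$ on $F$, the function $[I]-[L]=m(\psi-t\chi)$ is at least $m\varphi$ on $F$. It is also at least $[J]$ on $\B$.

Take a model for $I,J,L$. After replacing $m$ by a multiple and the ideals by the corresponding powers, homogeneous prime avoidance in $\bigoplus_rL^r$ gives $b\in L$ with $v_i(b)=[L](v_i)$ for all $i\in\Sigma$.

Let $0\le j\le l$, and suppose that $fb^j\in I^l$. Then $fL^j\mathcal O_\cX\subseteq I^l\mathcal O_\cX$, so $fL^j$ is integral over $I^l$. Hence $v(f)\ge l[I](v)-j[L](v)\ge l([I]-[L])(v)$ for all $v\in\B$. Consequently,
$$(I^l:b^l)\subseteq\fa_{ml}\qquad\text{and}\qquad(I^l:b^j)\subseteq\overline{J^l}\subseteq J^{l-l_0}\quad(l\ge l_0).$$
The last inclusion, with $l_0$ independent of $l$, is Rees's theorem on analytically unramified rings \cite[\S9.2]{HS}. Applying repeatedly the equality $\ell(A/(\mathfrak c:b))=\ell(A/\mathfrak c)-\ell(A/(\mathfrak c+bA))$, we obtain
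$$\ell(A/\fa_{ml})\le\ell\big(A/(I^l:b^l)\big)\le\ell(A/I^l)-l\cdot\ell\big(A/(J^{l-l_0}+bA)\big).$$
Since $b\in L$, the multiplicity of $J$ on $A_\mm/bA_\mm$ is at least the mixed multiplicity $e([L],[J]^n)$ \cite[\S17.5]{HS}. Letting $l\to\infty$ and dividing by $m^d$, we get
\begin{align*}
\vol(\fa_\bullet)&\le e\big((\psi+t\gamma)^d\big)-d\,t\,\tau^n\,e(\gamma',\psi^n)\\
&\le e(\psi^d)-d\,t\,e(\chi,\psi^n)+C't^2.
\end{align*}
Here $C'$ depends only on $n,C,\eta$, because the mixed multiplicities of $\psi,\gamma,\gamma'$ are at most $\max(2,C)^d$. By (\ref{vol}), $e(\psi_k^d)\to\vol(\fa_\bullet)$. Thus $\limsup_ke(\chi_k,\psi_k^n)\le C't/d$, and we let $t\to0$.
\end{proof}

\section{Discs attached to a model}\label{construction}

Fix a model $\cX$. Let $\theta$ be a product of $n-1$ nef $\Q$-divisors (the empty product if $n=1$). On $\R^\Sigma$ we define the symmetric bilinear form
$$Q_\theta(u,u')=-\delta^{-1}\,D_u\cdot D_{u'}\cdot\theta.$$
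Since $E_i\cdot\dv(p)\cdot\theta=0$, we have
\begin{equation}\label{dirichlet}
Q_\theta(u,u')=\sum_{i<j}c_{ij}(u_i-u_j)(u'_i-u'_j)+\sum_i\kappa_iu_iu'_i,
\end{equation}
where $c_{ij}=\delta^{-1}b_ib_j\,E_i\cdot E_j\cdot\theta\ge0$ and $\kappa_i=\delta^{-1}b_i\,E_i\cdot H\cdot\theta\ge0$. In particular, $Q_\theta$ is positive semi-definite.

We say that $v\in\B$ has \emph{type $i$} if $[I](v)=[I](v_i)$ for every $\mm$-primary ideal $I$ which is invertible on $\cX$. The following result realizes the solution of a Dirichlet problem for (\ref{dirichlet}) by discs.

\begin{Prop}\label{realize}
Let $\Theta$ be an ample $\Q$-divisor on $\cX$, let $Q=Q_{\Theta^{n-1}}$, and let $\cU\subseteq\Sigma$. There is $u\in[0,1]^\Sigma$ such that:
\begin{enumerate}
\item[$(i)$] $u=1$ on $\cU$, and $Q(u,y)\ge0$ for every $y\ge0$;
\item[$(ii)$] for every $i_0\notin\cU$, there is a disc, of some degree $N$, whose centre has type $i_0$ and at least $u_{i_0}N$ of whose boundary values have a type in $\cU$.
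\end{enumerate}
\end{Prop}

\begin{proof}
Let $u$ minimize $Q(u,u)$ among the elements of $[0,1]^\Sigma$ equal to $1$ on $\cU$. By (\ref{dirichlet}), truncation to $[0,1]$ does not increase $Q$. So $u$ is also a minimizer among all real vectors equal to $1$ on $\cU$, and therefore
\begin{equation}\label{harm}
D_u\cdot E_i\cdot\Theta^{n-1}=0\qquad(i\notin\cU).
\end{equation}
For $i\in\cU$, the pairing of $u$ with the $i$-th basis vector is $\sum_{j\ne i}c_{ij}(1-u_j)+\kappa_i\ge0$. This proves $(i)$. To prove $(ii)$, we put
$$G=\dv(p)-D_u=\sum_ib_i(1-u_i)E_i+H,$$
and we use the same letter for the pull-backs of $G$.

\smallskip
\emph{Step 1: a surface.} Embed $\cX$ in a projective space over $\widehat A$ by a multiple of $\Theta$. Choose $a\ne0$ in $\widehat A$ such that $\cX$ is finite over $\widehat A[1/a]$. By Bertini's irreducibility theorem, a general linear subspace of codimension $n-1$ over $\overline{\F}_p$ meets each geometric component of each $E_i$ in an irreducible curve $C$, which lies in no other geometric component of $\dv(pa)$. The geometric components of $E_i$ are conjugate. Hence $G\cdot C$ is a positive multiple of $G\cdot E_i\cdot\Theta^{n-1}$, and (\ref{harm}) gives
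\begin{equation}\label{GC}
G\cdot C=0\quad\text{if $C$ lies over $E_i$ with }i\notin\cU.
\end{equation}

All these objects are defined over the residue field of a finite unramified extension $O$ of $\Z_p$. Lift the $n-1$ linear equations to $O$, and let $S_0$ be their zero scheme in $\cX\otimes_{\Z_p}O$. Its closed fibre is the union of the curves $C$. Let $C_0$ be one of them lying over $E_{i_0}$. It has codimension $n$ in $\cX\otimes O$, so it is properly contained in an irreducible component $S_1$ of $S_0$. The closed fibre of $S_1$ has dimension one and is the support of a Cartier divisor, so $\dim S_1=2$. Moreover $pa\ne0$ on $S_1$, by the choice of $C_0$.

Let $S$ be a resolution of singularities of $(S_1)_{\rm red}$ \cite{Li}. Then $B_0=H^0(S,\mathcal O_S)$ is a complete normal local domain of dimension two, and $S\to\Spec B_0$ is projective and birational. Call a component $\Gamma$ of the closed fibre of $S$ \emph{good} if it maps onto one of the curves $C$ lying over some $E_i$ with $i\in\cU$. In that case $G$ has coefficient $0$ along $\Gamma$, and $\ord_\Gamma/\ord_\Gamma(p)$ induces a semivaluation of type $i$. If $\Gamma$ is not good, then $G\cdot\Gamma=0$, either by (\ref{GC}) or because $\Gamma$ maps to a point of $\cX$.

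\smallskip
\emph{Step 2: contraction of the curves which are not good.} Since $B_0$ is henselian, there is an effective divisor $D$ on $S$, finite over $B_0$, which meets every good curve and no other component of the closed fibre. As $D$ is affine, the maps $H^1(S,\mathcal O((l-1)D))\to H^1(S,\mathcal O(lD))$ are surjective. These modules have finite length, so the maps are bijective for large $l$. The sections of $\mathcal O(lD)|_D$ then lift to $S$, and $\mathcal O(lD)$ is globally generated. The Stein factorization $S\to S'$ of the corresponding morphism contracts exactly the curves which are not good.

Let $\Gamma_0\subset S$ be a curve mapping onto $C_0$. It is contracted to a point of $S'$. Let $B$ be the completed local ring of that point. It is a normal domain of dimension two with finite residue field, and $\widetilde S=S\times_{S'}\Spec B$ is a resolution of $B$. The divisor $G$ has degree $0$ on every exceptional curve of $\widetilde S$.

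\smallskip
\emph{Step 3: the disc.} Choose a closed point of $\Gamma_0$ lying on no other component of $\dv(p)$ in $\widetilde S$, and whose image in $\cX$ lies on no component of $\dv(p)$ other than $E_{i_0}$. Let $P\not\subseteq\dv(p)$ be a prime divisor of $\widetilde S$ through this point. It meets $\dv(p)$ nowhere else, since $B$ is henselian. Its image is defined by a height-one prime $\pp$ of $B$, and $p\notin\pp$.

A complete normal two-dimensional local domain with finite residue field has torsion divisor class group \cite{Go}. Hence some symbolic power $\pp^{(l)}$ is generated by an element $T$. Then $(p,T)$ is a system of parameters of the Cohen--Macaulay ring $B$, so $B$ is free of some rank $N$ over $\Z_p[[T]]$. Let $M_i$ be the matrix of multiplication by $X_i=Y_i/p$.

The joint eigenvalues of $M(0)$ come from the $\Z_p$-embeddings of $B/\pp$ into $\overline{\Q}_p$. They are conjugate, so $M$ is a disc. Its centre has type $i_0$, because near the chosen point of $\cX$ we have $D_{[I]}=[I](v_{i_0})\dv(p)$.

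\smallskip
\emph{Step 4: the boundary values.} They are induced by the height-one primes $\qq$ of $B$ containing $p$. Let $C_\qq\subset\widetilde S$ be the strict transform of $V(\qq)$. The prime $\qq$ is counted $e_\qq f_\qq$ times, where
$$e_\qq=\ord_\qq(p),\qquad f_\qq=\dim_{\F_p}B/(\qq+TB)=C_\qq\cdot\dv(T).$$
Write $\dv(T)=lP+\Phi$ with $\Phi$ exceptional. Let $D$ be any real divisor supported on $\dv(p)$ and of degree $0$ on all exceptional curves. Write $D=D'+D''$, where $D''$ is the exceptional part. As $P$ does not meet $D'$,
\begin{equation}\label{count}
D'\cdot\dv(T)=D'\cdot\Phi=-D''\cdot\Phi=l\,D''\cdot P=l\,D\cdot P.
\end{equation}
For $D=\dv(p)$, this gives $N=l\dv(p)\cdot P$.

Now take $D=G$. The coefficient of $G$ along $C_\qq$ is $0$ if $C_\qq$ lies over a good curve. Otherwise $C_\qq$ does not map into the closed fibre of $\cX$, and the coefficient is $e_\qq$. By (\ref{count}), the number of boundary values which do not come from good curves is therefore
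$$l\,G\cdot P=(1-u_{i_0})\,l\dv(p)\cdot P=(1-u_{i_0})N.$$
All the others have a type in $\cU$.
\end{proof}

\section{Polynomial closure as a set of disc limits}\label{proof}

We first show how to replace a semivaluation by a nearby one which is comparable to the $\mm$-adic order. Write $f(X+Z)=\sum_\nu\partial_\nu f(X)Z^\nu$. For $v\in\D$ and an integer $r\ge1$, Gauss's lemma shows that
$$v^{(r)}(f)=\min_\nu\big(v(\partial_\nu f)+r|\nu|\big)$$
defines an element of $\D$. We put $K^{(r)}=\{v^{(r)}\mid v\in K\}$.

\begin{Lem}\label{thick}
Let $v\in\D$ and $K\subseteq\D$.
\begin{enumerate}
\item[$(i)$] If $I$ is $\mm$-primary and $p^r\in I$, then $[I](v^{(r)})=[I](v)$.
\item[$(ii)$] If $v\in\widehat K$, then $v^{(r)}$ is in the polynomial closure of $K^{(r)}$.
\item[$(iii)$] For every $f\in A$, we have $v^{(r)}(f)\le(r+1)\ord_\mm(f)$.
\end{enumerate}
\end{Lem}

\begin{proof}
For $f\in\Z[X]$ we have $\min(v^{(r)}(f),r)=\min(v(f),r)$, which gives $(i)$. Assertion $(ii)$ holds because $f\in\Int_\Q(K^{(r)})$ if and only if all the $p^{r|\nu|}\partial_\nu f$ lie in $\Int_\Q(K)$.

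For $(iii)$, let $f\ne0$. The integer $m=\ord_\mm(f)$ is the least valuation of a coefficient of $f$ as a polynomial in $X$. This is unchanged under translation by an integral point, so $m=v(\partial_\nu f)$ for some $\nu$. Since $f\in\Z[pX]$, we have $\partial_\nu f\in p^{|\nu|}\Z[X]$, whence $|\nu|\le m$. Thus $v^{(r)}(f)\le m+rm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $w\in\widehat K$, and let $U,W,\varepsilon$ be given. If $w\in K$, then $U\cap W$ contains some $v_\xi$ with $\xi\in\overline{\Z}_p^{\,n}$, and a constant disc suffices. Otherwise, we may assume that $U\cap W=\emptyset$, that $W\subseteq\{\mu>1/2\}$, and that $\varepsilon\in(0,1)$ is rational.

Lemma~\ref{cutoff} gives a function $\rho$ for $K\subseteq U$ and a function $\sigma$ for $\{w\}\subseteq W$. Replace $K$ and $w$ by $K^{(r)}$ and $w^{(r)}$ for a large $r$, and put $\eta=1/(r+1)$. By Lemma~\ref{thick}, we still have $w\in\widehat K\setminus K$, $\rho=1$ on $K$ and $\sigma(w)=1$. In addition,
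\begin{equation}\label{izumi}
\ord_\mm(f)\ge\eta\,w(f)\qquad(f\in A).
\end{equation}
Suppose that no disc has its centre in $W$ and a proportion at least $1-\varepsilon$ of its boundary values in $U$. We shall reach a contradiction.

\smallskip
\emph{Step 1: two families of ideals.} Let $s=2^{-n}\varepsilon$, and put
$$\fa_k=\{f\in A\mid v(f)\ge k\ \ \forall v\in K\},\qquad\fb_k=\{f\in\fa_k\mid w(f)\ge(1+s)k\}.$$
If $f\in\fa_k$, then $f/p^k\in\Int_\Q(K)$, so $w(f)\ge k$. By (\ref{izumi}), Proposition~\ref{orth} applies to both families. For the first, $F=K$ and $\varphi=1$. For the second, $F=K\cup\{w\}$, with $\varphi=1$ on $K$ and $\varphi(w)=1+s$.

Multiplication by $p^k$ embeds $A/\{f\mid w(f)\ge sk\}$ into $\fa_k/\fb_k$. Hence $\ell(\fa_k/\fb_k)\ge\ell(A/\mm^{\lceil\eta sk\rceil})$, and
\begin{equation}\label{gap}
\vol(\fb_\bullet)\ge\vol(\fa_\bullet)+(\eta s)^d.
\end{equation}

We now omit the index $k$, and $o(1)$ refers to $k\to\infty$. Put
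$$\alpha=[\fa_k]/k,\qquad\beta=[\fb_k]/k,\qquad h=\beta-\alpha,\qquad z=\min\big(\sigma,(\alpha-(1-\varepsilon)\iota)^+\big).$$
These are bounded sequences of non-negative model functions. We have $\alpha=1$ on $K\cup\{w\}$, and hence $z(w)=\varepsilon$. Thus $(\alpha-\rho)^+=\alpha-1$ on $K$, and $h-2^{-n}z\le\beta-\varphi$ on $K\cup\{w\}$. Proposition~\ref{orth} gives
\begin{equation}\label{two}
e\big((\alpha-\rho)^+,\alpha^n\big)=o(1),\qquad e(h,\beta^n)\le2^{-n}e(z,\beta^n)+o(1).
\end{equation}

\smallskip
\emph{Step 2: use of the absence of discs.} For each $k$, take a model for all the ideals which define the functions above, and let $\cU=\{i\mid\rho(v_i)>0\}$. Let $\Theta$ be an ample divisor. Apply Proposition~\ref{realize} to the ample divisors $-D_\alpha-D_\beta+\Theta/m$, $m\ge1$.

A semivaluation with a type in $\cU$ lies in $U$. If $\sigma(v_i)>0$, then $i\notin\cU$ and a semivaluation of type $i$ lies in $W$. Our assumption therefore forces $u_i\le1-\varepsilon$ for such $i$. Let $m\to\infty$ and pass to a subsequence. We obtain $u\in[0,1]^\Sigma$ such that
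$$u\ge\rho,\qquad u_i\le1-\varepsilon\ \text{ if }\sigma(v_i)>0,\qquad Q(u,y)\ge0\ \text{ for all }y\ge0,$$
where now $Q=Q_\theta$ with $\theta=(-D_\alpha-D_\beta)^{n-1}$.

Put $y=(\alpha-u)^+\in\R^\Sigma$. Since $\iota=1$ on $W$, we have
\begin{equation}\label{squeeze}
z\le y\le(\alpha-\rho)^+\qquad\text{on }\Sigma.
\end{equation}
By (\ref{dirichlet}), two non-negative vectors with disjoint supports have a non-positive pairing. Hence
\begin{equation}\label{energy}
Q(y,y)\le Q(y,\alpha-u)\le Q(y,\alpha).
\end{equation}

\smallskip
\emph{Step 3: comparison of mixed multiplicities.} We use integration by parts and the Cauchy--Schwarz inequality, as is customary for Monge--Amp\`ere operators (compare \cite{BFJ}). For $0\le j\le n$, define a linear form on $\R^\Sigma$, non-negative on non-negative vectors, by
$$\Lambda_j(x)=\delta^{-1}D_x\cdot(-D_\beta)^j\cdot(-D_\alpha)^{n-j}.$$
For $0\le j<n$, let $Q_j$ be the form attached to $(-D_\beta)^j(-D_\alpha)^{n-1-j}$. Then
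$$Q=\sum_{j<n}\binom{n-1}{j}Q_j,\qquad Q_j(x,\alpha)=\Lambda_j(x),\qquad Q_j(x,h)=\Lambda_{j+1}(x)-\Lambda_j(x).$$
Put $\Delta=\Lambda_n(h)=e(h,\beta^n)$. Since $Q_j(h,h)\ge0$, we have $0\le\Lambda_0(h)\le\dots\le\Lambda_n(h)$. Therefore
\begin{equation}\label{Delta}
\sum_{j<n}Q_j(h,h)\le\Delta,\qquad e(\beta^d)-e(\alpha^d)=\sum_{j=0}^n\Lambda_j(h)\le d\,\Delta.
\end{equation}
Let $\Lambda^*=\max_j\Lambda_j(y)$. By (\ref{energy}), $\sum_jQ_j(y,y)\le Q(y,y)\le2^{n-1}\Lambda^*$. The Cauchy--Schwarz inequality now gives
$$\Lambda^*\le\Lambda_0(y)+\sum_{j<n}|Q_j(y,h)|\le\Lambda_0(y)+\sqrt{2^{n-1}\Lambda^*\Delta}\le\Lambda_0(y)+\tfrac12\Lambda^*+2^{n-2}\Delta.$$
Thus $\Lambda_n(y)\le2\Lambda_0(y)+2^{n-1}\Delta$.

By (\ref{two}) and (\ref{squeeze}), $\Lambda_0(y)=o(1)$ and
$$\Delta\le2^{-n}\Lambda_n(y)+o(1)\le\tfrac12\Delta+o(1).$$
So $\Delta\to0$. Then (\ref{Delta}) and (\ref{vol}) give $\vol(\fb_\bullet)\le\vol(\fa_\bullet)$, which contradicts (\ref{gap}).
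\end{proof}

\section{The exceptional boundary values are necessary}\label{sharp}

In Examples~\ref{exs}, a point lies in a polynomial closure because of a disc with its whole boundary in the given set. One might hope that discs with their whole boundary \emph{near} the set always suffice. This already fails for two valuations in two variables.

\begin{Thm}\label{example}
Let $n=2$ and let $p$ be odd. There are a set $K\subset\D$ of two discrete valuations, a point $\xi\in\Z^2$, and neighbourhoods $U$ of $K$ and $W$ of $v_\xi$ in $\B$ such that:
\begin{enumerate}
\item[$(i)$] $v_\xi\in\widehat K$;
\item[$(ii)$] no disc has its centre in $W$ and all its boundary values in $U$.
\end{enumerate}
\end{Thm}

We use two curves which meet at two points, with incompatible numbers of branches. Put
$$x_0=X_1/p^2,\qquad x_1=X_2/p^3,\qquad q=p^{20},\qquad g=x_0x_1/q,$$
$$f_0(z)=(z-1)(z-2),\quad g_0(z)=z,\qquad f_1(z)=z(z^2-1),\quad g_1(z)=z^2+1.$$
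At the roots of $f_0$, the values of $g_0$ are $1,2$. At the roots of $f_1$, the values of $g_1$ are $1,2,2$. For $i\in\{0,1\}$, consider the substitution
\begin{equation}\label{subst}
x_i=f_i(z)(1+p^{10}t_1),\qquad g=g_i(z)+p^{10}t_2,\qquad x_{1-i}=qg/x_i.
\end{equation}
Let $\lambda_i$ be the valuation obtained from the Gauss valuation in $z,t_1,t_2$, and $\lambda_i'$ the one obtained from the Gauss valuation in $pz,t_1,t_2$. The values of $(x_0,x_1,g)$ are $(-2,21,-1)$ for $\lambda'_0$ and $(21,-3,-2)$ for $\lambda'_1$. Hence
$$K=\{\lambda'_0,\lambda'_1\}\subset\D.$$
We let $\xi=(2p^2,0)$, that is, the point $(x_0,x_1)=(2,0)$.

\begin{proof}[Proof of $(i)$]
We begin with an observation.
\begin{itemize}
\item[$(*)$] If $z,t_1,t_2$ are integral elements of a valued field and $f_i(z)$ is a unit, then (\ref{subst}) defines a semivaluation which is $\ge\lambda_i$ on $\Q[X]$.
\end{itemize}
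Indeed, $x_i$ is then a unit, and an element of $\Q[X]$ multiplied by a suitable power of $x_i$ becomes a polynomial in $z,t_1,t_2$. Taking $z=t_1=t_2=0$ gives $v_\xi\ge\lambda_0$. It therefore suffices to show that $\lambda_0,\lambda_1\in\widehat K$.

Fix $i$ and let $j=1-i$. For each root $a$ of $f_i$, choose a root $a'$ of $f_j$ with $g_j(a')=g_i(a)$, and put
$$h_a(w)=\frac{(w-a')g_j(w)}{f_j(w)},\qquad c_a=h_a(a')\in\Z_{(p)}^\times,\qquad w_a=a'+\frac{q\,c_a}{f_i'(a)(z-a)}.$$
Over the field $L=\Q(t_1,t_2)$ with its Gauss valuation, consider the rational curve
$$x_i=f_i(z)(1+p^{10}t_1)\prod_a\frac{h_a(w_a)}{c_a},\qquad g=g_i(z)+p^{10}t_2+\sum_a\big(g_j(w_a)-g_j(a')\big),$$
with $x_j=qg/x_i$. If $z\in\overline L$ lies in none of the balls $v_p(z-a)\ge20$, then each $h_a(w_a)$ is a unit. So all the finite poles of $x_0$ and $x_1$ lie in these balls.

Let $\nu$, $\nu_\infty$ and $\nu_a$ be the Gauss valuations of $L(z)$ with respect to $z$, $pz$ and $(z-a)/q$. For $\nu$ and $\nu_\infty$, we have $w_a\equiv a'\pmod q$ for all $a$. The curve then has the form (\ref{subst}), with $t_1,t_2$ modified by multiples of $p$. Hence $\nu$ induces $\lambda_i$ and $\nu_\infty$ induces $\lambda'_i$.

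For $\nu_a$, the element $w_a$ is integral with transcendental residue, and $w_b\equiv b'\pmod q$ for $b\ne a$. Moreover $f_i(z)=\frac{qc_a}{w_a-a'}(1+O(q))$. It follows that
$$x_i=\frac{q\,g_j(w_a)}{f_j(w_a)}\big(1+O(p^{10})\big),\quad g=g_j(w_a)+O(p^{10}),\quad x_j=f_j(w_a)\big(1+O(p^{10})\big).$$
By $(*)$, $\nu_a$ induces a semivaluation $\ge\lambda_j$.

Every non-zero $\phi\in L(z)$ whose finite poles lie in the above balls satisfies
$$(20+\deg f_i)\,\nu(\phi)\ \ge\ 20\,\nu_\infty(\phi)+\sum_a\nu_a(\phi).$$
Indeed, this is immediate for $\phi=z-\zeta$ with $\zeta\in\overline L$, and it is an equality when $\zeta$ lies in one of the balls or when $\phi$ is constant. For non-zero $f\in\Int_\Q(K)$, we deduce that
$$(20+\deg f_i)\,\lambda_i(f)\ge(\deg f_i)\,\lambda_{1-i}(f)\qquad(i=0,1).$$
Choosing $i$ with $\lambda_i(f)\le\lambda_{1-i}(f)$, we get $\lambda_i(f)\ge0$, as required.
\end{proof}

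\begin{proof}[Proof of $(ii)$]
Put $P_0=(g-1)(g-2)$, $P_1=(g-1)(g-2)^2$ and
$$\phi_0=x_0(x_0-P_0),\qquad\phi_1=x_1(x_1^2-P_1),\qquad\phi_2=P_1-(g-2)x_0-x_1^2.$$
From (\ref{subst}), $\lambda'_0(x_0-P_0)\ge8$ and $\lambda'_1(x_1^2-P_1)\ge4$. Together with the values listed above, this shows that
$$U=\{v\mid v(\phi_0),v(\phi_1),v(\phi_2)>0,\ v(g)<0\}$$
is a neighbourhood of $K$. Let $W=\{v\mid v(x_0-2),v(x_1),v(g)>0\}$.

Suppose that a disc $M$ has its centre in $W$ and all its boundary values in $U$. Let $B$ be the normalization of the quotient of $\Z_p[[T]][pM_1,pM_2]$ by a minimal prime. It is a complete local domain of dimension two, finite over $\Z_p[[T]]$. Its height-one primes containing $p$ induce boundary values of $M$, and those containing $T$ induce the centre. By normality, a power of each $\phi_l$ lies in $pB$.

Let $S\to\Spec B$ be a resolution on which $x_0,x_1,g$ define morphisms to $\mathbb P^1$. Let $Z=\dv(p)$, which is connected, and let $Z^\circ$ be the open subset of $Z$ where the three functions are finite. Since the centre is in $W$, the set $Z^\circ$ is not empty. Since $v(g)<0$ on $U$, it meets no non-exceptional component of $Z$. So some component of $Z$ meets $Z^\circ$ without being contained in it. On this component $(x_0,x_1,g)$ is not constant.

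On $Z^\circ$ we have $x_0x_1=\phi_0=\phi_1=\phi_2=0$. Thus $(x_0,x_1,g)$ maps $Z^\circ$ into the union of the two curves of $\mathbb A^3_{\F_p}$
$$C_0=\{x_1=0,\ x_0=P_0\},\qquad C_1=\{x_0=0,\ x_1^2=P_1\}.$$
The normalization of $C_i$ is given by $x_i=f_i(z)$, $g=g_i(z)$. Let $Z_i$ be the part of the divisor $Z$ which dominates $C_i$, and let $d_i$ be its degree over $C_i$, counted with multiplicities. We have just seen that $d_0+d_1>0$.

Let $c\in\{1,2\}$, and let $F\subseteq Z^\circ$ be the fibre over $(0,0,c)$. It is proper over $\F_p$. Let $Z_F$ be the part of $Z$ supported in $F$. Near $F$ the function $g$ is a unit, so
$$\dv(x_0)+\dv(x_1)=20Z=20(Z_F+Z_0+Z_1).$$
Hence there is a divisor $D$ supported in $F$ such that, near $F$,
$$\dv(x_0)=D+20Z_1,\qquad\dv(x_1)=20Z_F-D+20Z_0.$$
Sum the local intersection numbers over the points of $F$. We get
$$(Z_0\cdot\dv x_0)_F-(Z_1\cdot\dv x_1)_F=(Z_0+Z_1)\cdot D-20\,Z_1\cdot Z_F=Z\cdot D-Z_F\cdot\dv(x_0)=0.$$
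On the other hand, $(Z_i\cdot\dv x_i)_F$ is $d_i$ times the number of roots $a$ of $f_i$ with $g_i(a)=c$. For $c=1$ this gives $d_0=d_1$, and for $c=2$ it gives $d_0=2d_1$. So $d_0=d_1=0$, a contradiction.
\end{proof}

\section{Rings of integer-valued polynomials as families of disc-closed sets}\label{glob}

We now let $p$ vary. For $n=1$ and rings containing $\Int(\Z)$, the following correspondence is that of \cite[Thm 6.2]{CP}.

\begin{Thm}\label{global}
Let $\mathcal R$ be the set of rings between $\Z[X_1,\dots,X_n]$ and $\Q[X_1,\dots,X_n]$ which satisfy the conditions of Proposition~\ref{class}. Let $\mathcal F_p$ be the set of disc-closed compact subsets of $\D_p$. The maps
$$\mathcal R\ni R\mapsto\big(Z_p(R)\big)_p\in\prod_p\mathcal F_p\qquad\text{and}\qquad\prod_p\mathcal F_p\ni(K_p)_p\mapsto\bigcap_p\Int_\Q(K_p)\in\mathcal R$$
are mutually inverse, inclusion-reversing bijections.
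\end{Thm}

\begin{proof}
By Theorem~\ref{main}, $\mathcal F_p$ is the set of $K\subseteq\D_p$ with $\widehat K=K$. Every $Z_p(R)$ has this property, since $R\subseteq\Int_\Q(Z_p(R))$. The last assertion of Proposition~\ref{class} says that both composites are the identity.
\end{proof}

Since $n$ is arbitrary, the classification passes to all finitely generated algebras.

\begin{Cor}
Let $A_0=\Z[X]/\mathfrak I$ be torsion-free over $\Z$. The rings between $A_0$ and $A_0\otimes\Q$ which satisfy condition $(ii)$ of Proposition~\ref{class}, with $f\in A_0\otimes\Q$, correspond bijectively to the families $(K_p)_p\in\prod_p\mathcal F_p$ such that every $v\in K_p$ is infinite on $\mathfrak I$.
\end{Cor}

\begin{proof}
Taking inverse images in $\Q[X]$ identifies these rings with the members of $\mathcal R$ which contain $\mathfrak I\Q[X]$. A semivaluation is non-negative on this ideal exactly when it is infinite on $\mathfrak I$.
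\end{proof}

\begin{Rem}
An arbitrary integrally closed polynomial overring $R$ need not belong to $\mathcal R$, but each $R_{(p)}$ is obtained from a member of $\mathcal R$ by a pullback. Indeed, $K=Z_p(R)$ is disc-closed. Let $J$ be the ideal of $\Int_\Q(K)$ formed by the $f$ with $v(f)>0$ for all $v\in K$. If $f\in J$, then by compactness some $f^k/p$ lies in $\Int_\Q(K)$. Lemma~\ref{sandwich} gives $f^k\in R_{(p)}$, and hence $f\in R_{(p)}$. Thus $R_{(p)}$ is the inverse image of a subring of the reduced $\F_p$-algebra $\Int_\Q(K)/J$. We do not classify these residual subrings.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{BH} I. Ben Yaacov and E. Hrushovski, \emph{Globally valued function fields: existential closure}, arXiv:2212.07269.

\bibitem{Be} V. G. Berkovich, \emph{Spectral Theory and Analytic Geometry over Non-Archimedean Fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

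\bibitem{BDPP} S. Boucksom, J.-P. Demailly, M. P\u aun and T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013), 201--248.

\bibitem{BFJ} S. Boucksom, C. Favre and M. Jonsson, \emph{Solution to a non-Archimedean Monge--Amp\`ere equation}, J. Amer. Math. Soc. 28 (2015), 617--667.

\bibitem{BS} S. Bu and W. Schachermayer, \emph{Approximation of Jensen measures by image measures under holomorphic functions and applications}, Trans. Amer. Math. Soc. 331 (1992), 585--608.

\bibitem{Ch} J.-L. Chabert, \emph{On the polynomial closure in a valued field}, J. Number Theory 130 (2010), 458--468.

\bibitem{CP} J.-L. Chabert and G. Peruginelli, \emph{Polynomial overrings of $\Int(\Z)$}, J. Commut. Algebra 8 (2016), 1--28.

\bibitem{ChP} G. W. Chang and G. Peruginelli, \emph{Geometric configuration of integrally closed Noetherian domains}, arXiv:2601.22314.

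\bibitem{Cu} S. D. Cutkosky, \emph{Asymptotic multiplicities of graded families of ideals and linear series}, Adv. Math. 264 (2014), 55--113.

\bibitem{Go} H. G\"ohner, \emph{Semifactoriality and Muhly's condition (N) in two dimensional local rings}, J. Algebra 34 (1975), 403--429.

\bibitem{GR} W. Gubler and J. Rabinoff, \emph{Classically psh and pluriharmonic functions on Berkovich spaces}, arXiv:2506.13548.

\bibitem{HS} C. Huneke and I. Swanson, \emph{Integral Closure of Ideals, Rings, and Modules}, London Math. Soc. Lecture Note Ser. 336, Cambridge Univ. Press, 2006.

\bibitem{dJ} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996), 51--93.

\bibitem{Li} J. Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. 107 (1978), 151--207.

\bibitem{LT} K. A. Loper and F. Tartarone, \emph{A classification of the integrally closed rings of polynomials containing $\Z[X]$}, J. Commut. Algebra 1 (2009), 91--157.

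\bibitem{Po} E. A. Poletsky, \emph{Holomorphic currents}, Indiana Univ. Math. J. 42 (1993), 85--144.

\bibitem{Ra} C. P. Ramanujam, \emph{On a geometric interpretation of multiplicity}, Invent. Math. 22 (1973), 63--67.

\bibitem{St} G. Stolzenberg, \emph{A hull with no analytic structure}, J. Math. Mech. 12 (1963), 103--111.

\bibitem{Wu} L. Wu, \emph{On the local theory of non-archimedean psh functions}, arXiv:2609.27610.

\end{thebibliography}

\end{document}
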